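\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\id}{\operatorname{Id}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\begin{document}

\title[The BV Algebra on Hochschild Cohomology via Cyclic Words]
{The BV Algebra on Hochschild Cohomology via Marked Cyclic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tradler's theorem that a symmetric, non-degenerate inner product on a unital associative algebra, or $\infty$-inner product on a unital $A_\infty$-algebra, makes Hochschild cohomology a BV-algebra. The proof works over any commutative ring and does not assume the Cartan homotopy formula for Connes' operator. We also show that the sign in the symmetry condition cannot be reversed.
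\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of M. Gerstenhaber \cite{G}, the Hochschild cohomology $H^\bullet(A,A)$ of an associative algebra carries a graded commutative cup product $\smile$ and a compatible Lie bracket $[.,.]$ of degree $-1$. Such a structure is a Batalin-Vilkovisky (BV) algebra when it comes with a square-zero operator $\Delta$ of degree $-1$ whose failure to be a derivation of $\smile$ is the bracket. T. Tradler \cite{T2} constructed such an operator from an inner product on $A$.

The purpose of this paper is to reprove both versions of his theorem by one short argument. We work over a commutative ring $R$. The first version, \cite[theorem 1]{T2}, is treated in section \ref{sec-assoc}.

\begin{thm}\label{strict}
Let $A$ be a finite dimensional, ungraded, unital, associative algebra with a symmetric, invariant inner product $\langle.,.\rangle$ that identifies $A$ with $A^*$. Define $\Delta:C^n(A,A)\to C^{n-1}(A,A)$ by
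\[
\langle\Delta f(a_1,\dots,a_{n-1}),a_n\rangle=\sum_{i=1}^n(-1)^{i(n-1)}\langle f(a_i,\dots,a_n,a_1,\dots,a_{i-1}),1\rangle .
\]
Then $\Delta$ is a chain map, $\Delta^2=0$ on $H^\bullet(A,A)$, and for $\alpha\in H^n(A,A)$, $\beta\in H^m(A,A)$,
\begin{equation}\label{BV}
-(-1)^{(n-1)m}[\alpha,\beta]=\Delta(\alpha\smile\beta)-\Delta\alpha\smile\beta-(-1)^n\alpha\smile\Delta\beta .
\end{equation}
\end{thm}

This $\Delta$ is the dual $B$ of Connes' operator, carried from $C^\bullet(A,A^*)$ to $C^\bullet(A,A)$ by the inner product. In the second version, $A$ is a graded $A_\infty$-algebra with no finiteness condition. The inner product is replaced by an $\infty$-inner product, that is, an $A_\infty$-bimodule map $F$ from $A$ to $A^*$, see \cite{T1}. We prove the following in section \ref{sec-infty}.

\begin{thm}\label{infty}
Let $(A,D)$ be an $A_\infty$-algebra with strict unit $1$. Let $F$ be an $\infty$-inner product that induces an isomorphism $F_\sharp:H^\bullet(A,A)\to H^\bullet(A,A^*)$, and put $\Delta=F_\sharp^{-1}BF_\sharp$. Then $\Delta^2=0$, and for $\alpha\in H^n(A,A)$, $\beta\in H^m(A,A)$,
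\begin{multline}\label{defect}
-(-1)^{(n-1)m}[\alpha,\beta]=\Delta(\alpha\smile\beta)-\Delta\alpha\smile\beta-(-1)^n\alpha\smile\Delta\beta\\
+(-1)^{n+m}\alpha\smile\beta\smile\Delta 1 .
\end{multline}
If $F$ is symmetric in the sense of \cite{T2}, or if $F$ has no higher components, then $\Delta1=0$. In these cases \eqref{BV} holds, and $H^\bullet(A,A)$ is a BV-algebra.
\end{thm}

This contains \cite[theorem 2]{T2}. Indeed, with $M(\alpha,\beta)=(-1)^m\alpha\smile\beta$, equation \eqref{BV} becomes
\[
-(-1)^{nm}[\alpha,\beta]=\Delta M(\alpha,\beta)-M(\Delta\alpha,\beta)-(-1)^{n-1}M(\alpha,\Delta\beta),
\]
which is the form used there, where the bracket is specified up to sign. We take the symmetry condition with exactly the sign printed in \cite{T2}. The opposite sign also occurs in the literature, and example \ref{counter} shows that with it the BV-relation can fail.

The proof in \cite{T2} adapts homotopies from string topology and computes their boundaries term by term. L. Menichi \cite{M1} reproved theorem \ref{strict} using cyclic operads. The shortest earlier argument known to us is that of Menichi \cite{M2}, which follows V. Ginzburg \cite{Gi}; see also \cite{ES}. For differential graded algebras, equation \eqref{defect} and the role of $\Delta1$ appear in \cite{M2}. That argument takes as input the calculus of Gelfand, Daletskii and Tsygan \cite{GDT}, which includes Rinehart's Cartan homotopy formula \cite{R}; for the $A_\infty$ case see \cite{Ge,CLY}. The computation lies in this input, whose usual proof uses a homotopy combining a cochain, the unit and cyclic rotations.

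Our proof ends as in \cite{Gi,M2}, but avoids that computation. We start from the elementary Cartan identities for cyclic differential forms, see \cite{K,KS}, which we write as identities for marked cyclic words. They hold exactly and involve no multiplication. It is known that Hochschild cochains with values in $A^*$ are $1$-forms, and that the de Rham differential of a cocycle is an $\infty$-inner product, see \cite{KS,CL}. Our contribution is to notice that the two calculus relations needed then follow from one familiar fact: \emph{a bimodule map out of $A$ is linear for the cup product, so on cohomology it is determined by its value on $1$.} Only two homotopies remain, each a single insertion, and their boundaries have two and three kinds of terms. No normalized complex is needed, and the only result we quote is the Gerstenhaber structure itself.

\section{The associative case}\label{sec-assoc}

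In this section we introduce marked cyclic words, express the operations of theorem \ref{strict} through them, and reduce that theorem to theorem \ref{infty}.

To begin with, let $A$ be any graded module. Let $V=sA$, with $V_j=A_{j-1}$, and let $TV=\bigoplus_{k\geq0}V^{\otimes k}$. The degree $|v|$ is always taken in $V$, and the Koszul sign rule is in force. A \emph{cochain} is a homogeneous map $f:TV\to V$, and $C^n(A,A)$ consists of the cochains of degree $|f|=1-n$. We put
\[
f\circ g=\sum_{i,j} f(\id^{\otimes i}\otimes g\otimes\id^{\otimes j}),\qquad [f,g]=f\circ g-(-1)^{|f||g|}g\circ f .
\]
Ordinary composition is written as juxtaposition, and the bracket of two operators is their graded commutator.

\begin{defn}[Marked words]
A \emph{word} is a tensor $v_1\cdots v_k\in V^{\otimes k}$, $k\geq1$, taken up to cyclic rotation with the Koszul sign. Let $Z_0$ be the module of words, $Z_1$ the module of words with one underlined letter, and $Z_2$ the module of words with one underlined letter and a different, overlined letter. Rotating the underlined letter to the end gives
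\[
Z_1=TV\otimes \un V,\qquad Z_2=TV\otimes\ov V\otimes TV\otimes\un V .
\]
A \emph{block} in a word of length $k$ consists of one of the $k$ gaps together with the next $l$ letters, where $0\leq l\leq k$. To \emph{apply} a cochain $f$ to a block, we rotate the block to the front and replace it by its value under $f$. For an empty block this inserts a letter.
\end{defn}

\begin{defn}[The operators $L_f$, $I_f$, $d$]
The first two operators are sums over all blocks of the stated kind.
\begin{itemize}
\item $L_f:Z_p\to Z_p$ applies $f$ to a block with at most one mark. The output inherits the mark, if there is one.
\item $I_f:Z_p\to Z_{p+1}$ applies $f$ to a block with no mark. The output is underlined if $p=0$ and overlined if $p=1$.
\item $d:Z_1\to Z_0$ erases the mark, and $d:Z_2\to Z_1$ is given by
\[
d(u\,\ov y\,v\,\un x)=u\,y\,v\,\un x-u\,\un y\,v\,x\qquad(u,v\in TV,\ x,y\in V).
\]
\end{itemize}
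\end{defn}

All our commutators are computed by one rule. When $g$ is applied and then $f$, call a term \emph{nested} if the block of $f$ contains the output of $g$, and \emph{disjoint} otherwise. A disjoint term comes from cutting the cyclic word into four possibly empty pieces $u\,v\,u'\,v'$, and applying $f$ to $u$ and $g$ to $u'$. Doing this in the other order changes the result by $(-1)^{|f||g|}$. Hence \emph{the disjoint terms cancel in a graded commutator}.

\begin{lem}[Cartan identities]\label{cartan}
For all cochains $f$ and $g$,
\begin{enumerate}
\item[(a)] $[L_f,L_g]=L_{[f,g]}$ and $[L_f,I_g]=I_{[f,g]}$,
\item[(b)] $L_fd=dL_f$,
\item[(c)] $L_f=dI_f$ on $Z_0$, and $L_f=I_fd+dI_f$ on $Z_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The nested terms of $L_fL_g$, $L_fI_g$ and $I_gL_f$ add up to $L_{f\circ g}$, $I_{f\circ g}$ and $I_{g\circ f}$, respectively.

(b) This is clear on $Z_1$. On $Z_2$, a block containing both marks does not occur in $dL_f$, and it occurs twice in $L_fd$ with opposite signs. Every other block contributes equally to both sides.

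(c) This is clear on $Z_0$. On $Z_1$, a block containing the marked letter contributes equally to $L_f$ and $I_fd$, and not to $dI_f$. Any other block contributes to $dI_f$ its term in $L_f$ minus its term in $I_fd$.
\end{proof}

Now let $A$ be as in theorem \ref{strict}, so that every letter has degree $1$. The bracket above is that of \cite{G}. Put $D(a,a')=-aa'$ and $b=L_D$. For $f\in C^n(A,A)$, the Hochschild differential is $\delta f=(-1)^n[D,f]$, and the cup product is
\begin{equation}\label{cup}
f\smile g=-(-1)^{n|g|}\sum_{i,j,k}D(\id^{\otimes i}\otimes f\otimes\id^{\otimes j}\otimes g\otimes\id^{\otimes k}).
\end{equation}
Define $F:Z_2\to R$ by $F(\ov y\,\un x)=\langle y,x\rangle$, and by zero on longer words. Then $Fb=0$, because
\[
Fb(\ov y\,a\,\un x)=-\langle ya,x\rangle+\langle y,ax\rangle=0,\qquad
Fb(a\,\ov y\,\un x)=-\langle ay,x\rangle+\langle y,xa\rangle=0 .
\]
For a cochain $f$ and a functional $\varphi:Z_1\to R$, set
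\begin{equation}\label{FB}
F_\sharp f=FI_f,\qquad B\varphi=-\varphi I_1d,
\end{equation}
where the unit $1\in V_1$ is regarded as a cochain with no inputs. Since $[D,1]=0$, lemma \ref{cartan}(a) and (b) give
\begin{equation}\label{Bb}
B(\varphi b)=-(B\varphi)b .
\end{equation}

\begin{proof}[Proof of theorem \ref{strict}, assuming theorem \ref{infty}]
We have $F_\sharp f(a_1\cdots a_n\un x)=\langle f(a_1,\dots,a_n),x\rangle$. So $F_\sharp$ identifies cochains with homogeneous functionals on $Z_1$, and $F_\sharp(\delta f)=(F_\sharp f)b$ by lemma \ref{cartan}(a). Moreover,
\begin{align*}
B\varphi(a_1\cdots\un{a_n})&=-\sum_{i=1}^n(-1)^{(i-1)(n-1)}\varphi(\un1\,a_i\cdots a_{i-1})\\
&=\sum_{i=1}^n(-1)^{i(n-1)}\varphi(a_i\cdots a_{i-1}\un 1).
\end{align*}
Thus $F_\sharp\Delta=BF_\sharp$, and \eqref{Bb} gives $\Delta\delta=-\delta\Delta$. The next section defines the operations of theorem \ref{infty} by the same formulas \eqref{cup} and \eqref{FB}. As $F$ has no higher components, the remaining claims are a case of that theorem.
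\end{proof}

\section{The homotopy associative case}\label{sec-infty}

We describe $\infty$-inner products by words in subsection \ref{sub-ip}, introduce the operations in subsection \ref{sub-op}, and prove theorem \ref{infty} in subsection \ref{sub-proof}. The final subsection concerns the sign in the symmetry condition and is not used in the proof.

\subsection{Infinity-inner products}\label{sub-ip}

\begin{defn}[$A_\infty$-algebra, unit]
An $A_\infty$-structure on $A$ is a cochain $D$ of degree $-1$ that vanishes on $V^{\otimes0}$ and satisfies $D\circ D=0$. The cohomology of $C^\bullet(A,A)$ under $[D,.]$ is $H^\bullet(A,A)$. An element $1\in V_1$ is a strict unit if
\begin{equation}\label{unit}
D(1,v)=-v,\qquad D(v,1)=(-1)^{|v|}v,
\end{equation}
and $D$ vanishes on all tensors of length $\neq2$ that have $1$ as a letter. In particular $[D,1]=0$.
\end{defn}

Put $b=L_D$. A homogeneous functional $\varphi$ on $Z_p$ is \emph{closed} if $\varphi b=0$, and \emph{exact} if it has the form $\psi b$. We write $\varphi\simeq\varphi'$ when $\varphi-\varphi'$ is exact.

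The bimodule structure of $A^*$ is the transpose of $D$. Identifying $sA^*$ with $V^*$, which shifts degrees by two, it reads
\[
D^*(u,\lambda,v)(x)=-(-1)^{|\lambda|+|u|(|\lambda|+|v|+|x|)}\lambda(D(v,x,u)),\qquad\lambda\in V^*.
\]
An element of $C^\bullet(A,A^*)$ is a map $TV\to V^*$, that is, a functional $\varphi$ on $Z_1$. Its differential is $-(-1)^{|\varphi|}\varphi b$: the blocks containing $\un x$ give the terms with $D^*$, and the other blocks give the terms with $D$. So $H^\bullet(A,A^*)$ consists of the closed functionals on $Z_1$ modulo the exact ones.

Likewise, the components $F_{i,j}:V^{\otimes i}\otimes V\otimes V^{\otimes j}\to V^*$ of a bimodule map form a functional $F(u\,\ov y\,v\,\un x)=F_{i,j}(u,y,v)(x)$ on $Z_2$. Sorting the blocks in the same way turns the bimodule map equation into $Fb=0$. The definitions of \cite{T1,T2} therefore take the following form.

\begin{defn}[$\infty$-inner product]
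An $\infty$-inner product is a closed functional $F$ on $Z_2$. It has \emph{no higher components} if it vanishes on words of length at least three. It is \emph{symmetric} if
\[
F(u\,\ov y\,v\,\un x)=(-1)^{(|u|+|y|)(|v|+|x|)}F(v\,\ov x\,u\,\un y).
\]
Equivalently $F\tau=F$, where $\tau:Z_2\to Z_2$ exchanges the two marks.
\end{defn}

\subsection{Definition of the operations}\label{sub-op}

We define $\smile$, $F_\sharp$ and $B$ by \eqref{cup} and \eqref{FB}. Thus $F_\sharp$ is the map induced by $F$ on Hochschild cochains, and $B$ is the dual of Connes' operator, with the sign that matches theorem \ref{strict}. Both pass to cohomology, by lemma \ref{cartan}(a) and equation \eqref{Bb}. The non-degeneracy assumed in \cite{T2} includes that $F_\sharp$ is an isomorphism on cohomology. By \eqref{unit} we have $f\smile1=1\smile f=f$.

As in \cite{T2}, we take the Gerstenhaber structure from \cite{G,GJ}.

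\begin{thm}\label{gerst}
On $H^\bullet(A,A)$, the product $\smile$ is associative and graded commutative, and $[.,.]$ is a Lie bracket of degree $-1$ that is a graded derivation of $\smile$ in each variable. In particular $[\alpha,1]=0$ for every class $\alpha$.
\end{thm}

We also need the usual action of cochains on $C^\bullet(A,A^*)$.

\begin{defn}[Cup product with a functional]
Let $\mu:Z_2\to Z_1$ apply $D$, in all possible ways, to a block that contains both marks with the underlined letter first, and underline the output. For a cochain $f$ and a functional $\varphi$ on $Z_1$, put
\[
f\smile\varphi=\varphi\,\mu I_f .
\]
\end{defn}

\subsection{Proof of the BV-relations}\label{sub-proof}

\begin{lem}\label{key}
Let $f\in C^n(A,A)$ and $g$ be cocycles. Let $\varphi$ be a closed functional on $Z_1$, and let $G$ be any closed functional on $Z_2$. Then
\begin{enumerate}
\item[(a)] the cup product with $f$ preserves closed and exact functionals,
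\item[(b)] $GI_{f\smile g}\simeq f\smile(GI_g)$, and in particular $GI_f\simeq f\smile(GI_1)$,
\item[(c)] $\varphi I_f=(-1)^n(f\smile\varphi)I_1$,
\item[(d)] $\varphi L_1\simeq0$.
\end{enumerate}
\end{lem}

We deduce the theorem first. The point is to use (b) not only for $G=F$, but also for $G=\varphi d$ and $G=FL_f$, which are closed by lemma \ref{cartan}(b) and (a).

\begin{proof}[Proof of theorem \ref{infty}]
Let $f$ and $g$ represent $\alpha$ and $\beta$, and let $\varphi$ be closed on $Z_1$. By lemma \ref{cartan}(c),
\[
\varphi L_f=(\varphi d)I_f+\varphi I_fd .
\]
For $f=1$, this and lemma \ref{key}(d) give $(\varphi d)I_1\simeq B\varphi$. For general $f$, we apply lemma \ref{key}(b) to the first term and lemma \ref{key}(c) to the second, and obtain the Cartan homotopy formula
\begin{equation}\label{rinehart}
\varphi L_f\simeq f\smile B\varphi-(-1)^nB(f\smile\varphi).
\end{equation}

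Next, by lemma \ref{cartan}(a),
\[
F_\sharp[f,g]=(FL_f)I_g-(-1)^{|f||g|}(F_\sharp g)L_f .
\]
For $g=1$, this and $[\alpha,1]=0$ give $(FL_f)I_1\simeq(-1)^{|f|}(F_\sharp1)L_f$. For general $g$, we again apply lemma \ref{key}(b) to the first term, and obtain
\begin{equation}\label{bracket}
F_\sharp[f,g]\simeq(-1)^{n-1}g\smile\big((F_\sharp1)L_f\big)-(-1)^{(n-1)(m-1)}(F_\sharp g)L_f .
\end{equation}

Insert \eqref{rinehart} into \eqref{bracket} and apply $F_\sharp^{-1}$, which is linear for the cup product by lemma \ref{key}(b). The result is
\begin{multline*}
[\alpha,\beta]=(-1)^{n-1}\beta\smile\big(\alpha\smile\Delta1-(-1)^n\Delta\alpha\big)\\
-(-1)^{(n-1)(m-1)}\big(\alpha\smile\Delta\beta-(-1)^n\Delta(\alpha\smile\beta)\big).
\end{multline*}
By graded commutativity, this is \eqref{defect}. Also $\Delta^2=0$, since lemma \ref{cartan}(c), (b) and lemma \ref{key}(d) give
\[
B^2\varphi=\varphi I_1(dI_1)d=\varphi I_1L_1d=-(B\varphi)L_1\simeq0 .
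\]

Finally, $F_\sharp\Delta1$ is represented by $-FI_1I_1d$. The operator $I_1I_1d$ inserts two marked units into a word, so it produces words of length at least three. These are killed by $F$ if $F$ has no higher components. Furthermore, each placement of the two units occurs twice, according to which one is inserted first and thus underlined. Since $|1|$ is odd, these two terms have the form $w$ and $-\tau w$. Their sum is killed by $F$ if $F$ is symmetric.
\end{proof}

\begin{proof}[Proof of lemma \ref{key}]
(a) The disjoint terms of $b\mu+\mu b$ cancel. In a nested term, the outer block contains both marks with the underlined letter first. The inner block contains both marks in $b\mu$, and at most one in $\mu b$. Together these terms apply $D\circ D=0$ to the outer block, so $b\mu=-\mu b$. Since also $[b,I_f]=I_{[D,f]}=0$, the operator $\mu I_f$ commutes with $b$ up to sign.

(b) Let $S_f:Z_2\to Z_2$ apply $f$, in all possible ways, to a block within the part $u$ of $u\,\ov y\,v\,\un x$, leaving the output unmarked. Note that $u$ is the arc leading from $\un x$ to $\ov y$. The nested terms of $[b,S_f]$ whose outer block is unmarked add up to $S_{[D,f]}=0$. Hence
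\[
[b,S_f]=\ov K+\un K,
\]
where $\ov K$ and $\un K$ collect the terms of $bS_f$ that contain
\[
D(\dots,f(\dots),\dots,\ov y,\dots)\qquad\text{and}\qquad D(\dots,\un x,\dots,f(\dots),\dots),
\]
respectively. Now precompose with $I_g$, so that $\ov y$ is the output of $g$. By \eqref{cup} we have $\ov KI_g=-(-1)^{n|g|}I_{f\smile g}$. In $\un KI_g$, the block of $g$ is disjoint from that of $D$, so $g$ may be applied last. As $\mu I_f$ has degree $-n$, this gives $\un KI_g=(-1)^{n|g|}I_g\mu I_f$. Therefore
\[
(-1)^{n|g|}\big(f\smile(GI_g)-GI_{f\smile g}\big)=G[b,S_f]I_g=\pm\, GS_fI_g\,b,
\]
where we used $Gb=0$ and $[b,I_g]=0$. The right side is exact.

(c) In $\mu I_fI_1:Z_0\to Z_1$, the block of $D$ contains $\un1$ and, after it, the output of $f$. As the unit is strict, only blocks consisting of these two letters contribute. So there is one term for each block $u$ of the original word $uv$, namely
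\[
uv\ \mapsto\ \un1\,u\,v\ \mapsto\ (-1)^{|f|}\,\un1\,\ov{f(u)}\,v\ \mapsto\ (-1)^n\,\un{f(u)}\,v .
\]
Thus $\mu I_fI_1=(-1)^nI_f$.

(d) Let $T:Z_1\to Z_1$ insert the unmarked pair $1\,1$ into a gap, summed over all gaps. In $bT-Tb$, the terms in which $D$ takes neither inserted unit as an input cancel. Fix a gap, and let $w=v_1\cdots v_k$ be the word read from that gap. By strictness, the only remaining blocks of $1\,1\,w$ that contribute are $(v_k,1)$, $(1,1)$ and $(1,v_1)$. By \eqref{unit} they give $1\,w$, $-1\,w$ and $1\,w$. Hence $bT-Tb=L_1$, and $\varphi L_1=-\varphi Tb$ is exact.
\end{proof}

\subsection{The sign in the symmetry condition}

An ordinary symmetric inner product satisfies $F\tau=-F$, because the suspension turns symmetric forms into skew-symmetric ones. This is why theorem \ref{infty} lists the case without higher components separately. One may ask whether $F\tau=-F$ alone implies the BV-relation. It does not.

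\begin{expl}\label{counter}
Let $R=\mathbb Q$, and let $A$ be the exterior algebra on $\xi\in A_{-1}$ and $\eta\in A_1$, with zero differential. Let $\operatorname{tr}:A\to\mathbb Q$ take the coefficient of $\xi\eta$. The pairing $\operatorname{tr}(aa')$ defines an $\infty$-inner product $E$ of degree $0$ without higher components. The derivation $\theta$ with $\theta(\xi)=\xi\eta$ and $\theta(\eta)=0$ gives a cocycle in $C^0(A,A)$ with $\theta\smile\theta=0$. Put
\[
\omega=E_\sharp(1+\theta),\qquad F=\tfrac12\,\omega\mu(\id-\tau).
\]
Then $F\tau=-F$, and $F$ is closed since $b\mu=-\mu b$ and $b\tau=\tau b$.

By \eqref{unit} we have $\mu I_1=\id$ and $\mu\tau I_1=-\id$ on $Z_1$, so $F_\sharp1=\omega$. Lemma \ref{key}(b) now gives $F_\sharp\alpha=E_\sharp(\alpha\smile(1+\theta))$, and so $F_\sharp$ is an isomorphism on cohomology. In fact, $F_{0,0}$ is a bimodule map $A\to A^*$ with the same value on $1$ as $E$, so it equals $E$. Hence $F$ is invertible as an $A_\infty$-bimodule map, and is non-degenerate in the sense of \cite{T2}.

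However, $B\omega(\un\xi)=\pm\operatorname{tr}\theta(\xi)=\pm1$, whereas exact functionals vanish on words of length one. Thus $\Delta1\neq0$, and \eqref{BV} fails for $\alpha=\beta=1$, however its three terms are signed.
\end{expl}

K. Poirier and Tradler \cite[theorem 3.7]{PT} restate the theorem for differential graded algebras under the hypothesis that $BF_\sharp$ agrees on cohomology with an explicit operator. That operator kills $1$, so their hypothesis gives $\Delta1=0$, and their statement is also covered by theorem \ref{infty}. The second example following their theorem asserts that invariance under rotation is sufficient, with a sign that amounts to $F\tau=-F$. Example \ref{counter} shows that this needs an additional assumption over $\mathbb Q$. Over $\mathbb Z/2$, where their computations take place, the two signs agree.

\end{document}
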